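\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Legendre symbols with non-negative partial sums:\\ a short proof of rarity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Denote by $\mathcal L^+$ the set of primes whose Legendre symbol has no
negative partial sum. We give a short proof of the bound
\[
|\mathcal L^+\cap[1,x]|\ll \pi(x)\exp\bigl(-c\sqrt{\ln\ln x}\bigr)
\]
for some $c>0$. It contains Kalmynin's bound $\pi(x)(\ln\ln x)^{-0.0368\ldots}$.
\end{abstract}

\section{Introduction}

For an odd prime $p$ write $\chi_p(n)=\leg np$. We say that $p\in\mathcal L^+$ if
\[
\sum_{n\le u}\chi_p(n)\ge0\qquad\text{for every }u.
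\]
For such a prime, partial summation shows that the Fekete polynomial
$\sum_{n<p}\chi_p(n)t^n$ is positive on $(0,1)$ and that $L(s,\chi_p)$ is
positive for $s>0$. Baker and Montgomery \cite{BM} found that a typical Fekete
polynomial has many zeros in $(0,1)$, so primes of this kind are exceptional.
Kalmynin \cite{Kal} made this quantitative.

\begin{theorem}[Kalmynin]
With $c_0\approx0.0368$, one has
\[
|\mathcal L^+\cap[1,x]|\ll\frac{\pi(x)}{(\ln\ln x)^{c_0}}.
\]
\end{theorem}

His proof passes to a random multiplicative function and studies its Euler
product at complex points near the critical line. Its main input is Harper's
lower bound for the supremum of the resulting random process \cite{Harp}. The
purpose of this note is to give a simpler proof, which also yields more.

\begin{theorem}
There is an absolute constant $c>0$ such that, for $x\ge3$,
\[
|\mathcal L^+\cap[1,x]|\ll\pi(x)\exp\bigl(-c\sqrt{\ln\ln x}\bigr).
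\]
In particular, Theorem 1 holds with any fixed positive number in place of $c_0$.
\end{theorem}

We majorize the indicator function of $\mathcal L^+$ by one explicit sum of
squares and average it over the primes. The average is handled by the prime
number theorem for characters. The rest is partial summation and a computation
of low moments of sums of independent signs.

The idea of testing positivity on the logarithmic derivative at widely separated
real points near $1/2$ comes from \cite{BM}. The closest earlier work is that of
Klurman, Lamzouri and Munsch \cite{KLM}, from which we also take the use of
disjoint blocks of primes. By means of zero-density estimates and a
multidimensional discrepancy bound, they show that a proportion
$O(\exp(-c\ln\ln x/\ln\ln\ln x))$ of the fundamental discriminants $|D|\le x$
have non-negative partial sums. They remark that their method adapts to prime
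discriminants if there are no Landau--Siegel zeros. (The exclusion of these zeros
is announced in \cite{OAI}; we do not use it.) Angelo and Xu \cite{AX} give a
qualitative real-variable argument for random multiplicative functions, based on
the Euler product and a multidimensional central limit theorem. Our treatment of
truncated sums and their tails is modelled on theirs. Both \cite{KLM} and
\cite{AX} report forthcoming work of Angelo, Soundararajan and Xu, saving a power
of $\ln x$ in the family of all quadratic characters.

Two devices shorten the argument here. The identity $\Lambda*1=\ln$, applied to
finite sums, replaces Euler products and zero-density estimates. A polynomial of
degree five replaces normal approximation.

\section{Polynomial majorants}

Throughout, $p$ and $q$ are primes, $x$ is sufficiently large, and implied
constants are absolute. Let $\mathcal F$ be the set of completely multiplicative
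functions $f\colon\mathbb N\to\{\pm1\}$. We make it a probability space by
choosing the signs $f(q)$ uniformly and independently. Thus $\E f(n)$ is $1$ if
$n$ is a square and $0$ otherwise. Call $f$ \emph{positive up to $N$} if
\[
M_f(u)=\sum_{n\le u}f(n)\ge0\qquad\text{for all }u\le N.
\]
A \emph{polynomial of size at most $Z$} is a function on $\mathcal F$ of the form
\[
W(f)=\sum_{n\le Z}w(n)f(n),\qquad w(n)\in\mathbb R,\qquad \sum_{n\le Z}|w(n)|\le Z.
\]
If two polynomials have sizes at most $Z_1$ and $Z_2$, then their sum has size at
most $Z_1+Z_2$ and their product has size at most $Z_1Z_2$. Our problem reduces
to the construction of a suitable polynomial.

\begin{theorem}
Put $Z=\exp((\ln x)^{1/3})$. Let $W$ be a polynomial of size at most $Z$ such
that $W(f)\ge0$ for all $f\in\mathcal F$, and $W(f)\ge1$ whenever $f$ is positive
up to $Z$. Then
\[
|\mathcal L^+\cap[1,x]|\ll\pi(x)\left(\E W+\frac1Z\right).
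\]
\end{theorem}

We need the following classical form of the prime number theorem.

\begin{lemma}
There is an absolute constant $b>0$ such that, for each large $x$, the bound
\[
\sum_{p\le x}\psi(p)\ln p\ll x\exp\bigl(-b\sqrt{\ln x}\bigr)
\]
holds for all non-principal primitive Dirichlet characters $\psi$ of conductor at
most $\exp(b\sqrt{\ln x})$, with at most one exception.
\end{lemma}

\begin{proof}
By \cite[Theorem 11.16]{MV}, such a bound holds apart from a term
$-x^\beta/\beta$, present when $L(s,\psi)$ has an exceptional real zero $\beta$.
By Page's theorem \cite[Corollary 11.10]{MV}, we have
$1-\beta\gg1/\sqrt{\ln x}$ for all but at most one of the characters in question.
For small enough $b$ the extra term is therefore absorbed.
\end{proof}

The exceptional character does no harm, because no coefficient of a non-negative
polynomial can exceed its mean. (An exact description of the effect of this
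character in a related problem is given in \cite{Kuch}.)

\begin{proof}[Proof of Theorem 3]
Since $f(dk^2)=f(d)$, we may write $W(f)=\sum_d v(d)f(d)$, where $d$ runs over
the squarefree integers up to $Z$ and $\sum_d|v(d)|\le Z$. The variables $f(d)$
are orthonormal and $W\ge0$, so
\begin{equation}\label{coef}
|v(d)|=|\E(W(f)f(d))|\le\E W.
\end{equation}
For $p>\sqrt x$, let $\widetilde\chi_p\in\mathcal F$ be obtained from $\chi_p$ by
setting its value at $p$ equal to $1$. It agrees with $\chi_p$ on $[1,Z]$. Hence
\[
\frac{\ln x}{2}\,|\mathcal L^+\cap(\sqrt x,x]|
\le\sum_{\sqrt x<p\le x}W(\widetilde\chi_p)\ln p
=\sum_d v(d)\theta(d),
\]
where
\[
\theta(d)=\sum_{\sqrt x<p\le x}\leg dp\ln p .
\]
For squarefree $d>1$, the symbol $\leg dp$ is the value at $p$ of the primitive
character attached to $\mathbb Q(\sqrt d)$. This character has conductor $d$ or
$4d$, and different $d$ give different characters. By Lemma 1, we have
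$\theta(d)\ll x/Z^2$ except for $d=1$ and at most one other $d\le Z$. For these
two values we use $\theta(d)\ll x$ and \eqref{coef}. Thus
\[
\sum_d v(d)\theta(d)\ll x\,\E W+x/Z.
\]
The primes up to $\sqrt x$ number $O(\pi(x)/Z)$, and the theorem follows.
\end{proof}

\section{Proof of Theorem 2}

Put
\[
J=\bigl\lfloor\tfrac13\sqrt{\ln\ln x}\bigr\rfloor,\qquad K=2^J,\qquad
N_j=\exp(K^{2j+1})\quad(0\le j\le J).
\]
For $1\le j\le J$ put $\eps_j=K^{-2j}$ and $\sigma_j=(1+\eps_j)/2$, so that
\begin{equation}\label{scales}
\eps_j\ln N_{j-1}=1/K,\qquad \eps_j\ln N_j=K.
\end{equation}
Our majorant will be built from the polynomials
\begin{gather*}
Y_j=\eps_j\sum_{N_{j-1}<q\le N_j}\frac{f(q)\ln q}{q^{\sigma_j}},\qquad
U_j=\eps_j\sum_{q\le N_{j-1}}\frac{f(q)\ln q}{q^{\sigma_j}},\\
R_j=\sum_{\substack{m,n\le N_j\\ mn>N_j}}\frac{\Lambda(m)f(mn)}{(mn)^{\sigma_j}}.
\end{gather*}
The $Y_j$ are independent, as they involve disjoint sets of primes; $U_j$ and
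$R_j$ are error terms. In the proofs of the next three lemmas we drop the index
$j$. All estimates are uniform in $1\le j\le J$, and $o(1)$ refers to
$x\to\infty$.

We first show that positivity bounds each $Y_j$ from below.

\begin{lemma}
If $f$ is positive up to $N_j$, and $|U_j|\le1/4$ and $|R_j|\le1$, then
$Y_j\ge-3/2$.
\end{lemma}

\begin{proof}
Let
\[
F=\sum_{n\le N}\frac{f(n)}{n^\sigma},\qquad
G=\sum_{n\le N}\frac{f(n)\ln n}{n^\sigma},\qquad
P=\sum_{m\le N}\frac{\Lambda(m)f(m)}{m^\sigma}.
\]
If $g$ is non-negative and decreasing on $[1,\infty)$, then, with
$L=\lfloor N\rfloor$,
\[
\sum_{n\le N}f(n)g(n)=\sum_{n<L}M_f(n)\bigl(g(n)-g(n+1)\bigr)+M_f(L)g(L)\ge g(1)-g(2).
\]
As $\sigma>1/2$, this applies to $g(t)=t^{-\sigma}$ and to
$g(t)=(2+\ln t)t^{-\sigma}$. We get
\[
F\ge1-2^{-1/2}>1/4,\qquad 2F+G\ge0.
\]
The identity $\sum_{m\mid k}\Lambda(m)=\ln k$ gives $FP=G+R$. Therefore
$F(P+2)\ge R\ge-1$, and so $P\ge-6$.

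Now split $\eps P$ according to the type of the prime power $m$. The primes
contribute $Y+U$. Their squares contribute at most
$-\eps\,\zeta'(1+\eps)/\zeta(1+\eps)=1+O(\eps)$, and the higher powers contribute
$O(\eps)$. Hence $Y\ge-1-U-O(\eps)\ge-3/2$.
\end{proof}

Next, the error terms are small in mean square.

\begin{lemma}
We have $\E U_j^2\ll K^{-2}$ and $\E R_j^2\ll K^{-2}$.
\end{lemma}

\begin{proof}
By Mertens' estimate $\sum_{q\le t}(\ln q)/q=\ln t+O(1)$ and \eqref{scales},
\[
\E U^2\le\eps^2\sum_{q\le N_{j-1}}\frac{\ln^2q}{q}\ll(\eps\ln N_{j-1})^2=K^{-2}.
\]
Collecting terms, we have
\begin{equation}\label{R}
R=\sum_{N<n\le N^2}\frac{r(n)f(n)}{n^\sigma},\qquad 0\le r(n)\le\ln n.
\end{equation}
Only the pairs with $n_1n_2=k^2$ for some $k>N$ contribute to $\E R^2$. Using the
divisor function inequality $\tau(k^2)\le\tau_3(k)$ and \eqref{scales}, we obtain
\[
\E R^2\le4\ln^2N\sum_{k>N}\frac{\tau(k^2)}{k^{1+\eps}}
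\le\frac{4\ln^2N}{N^{\eps/2}}\,\zeta(1+\eps/2)^3
\ll K^2\eps^{-5}e^{-K/2}.
\]
This is $O(K^{-2})$, since $\eps^{-5}\le2^{10J^2}$ while
$e^{-K/2}=\exp(-2^{J-1})$.
\end{proof}

To exploit the inequality $Y_j\ge-3/2$ we use
\[
h(y)=(2y+3)\,y^2(y-2)^2=2y^5-5y^4-4y^3+12y^2.
\]
This polynomial is non-negative for $y\ge-3/2$, but its mean with respect to the
standard Gaussian law is $-3$.

\begin{lemma}
There is an absolute constant $0<\eta<1$ such that
\[
\E\bigl(1+\eta h(Y_j)\bigr)^2\le1-\eta.
\]
\end{lemma}

\begin{proof}
Write $Y=\sum_q a_qf(q)$. Then $a_q^2=\eps\frac{\ln q}{q}\,te^{-t}$ with
$t=\eps\ln q$. The function $te^{-t}$ has bounded variation on $[0,\infty)$, so
Mertens' estimate, partial summation and \eqref{scales} give
\[
\E Y^2=\sum_q a_q^2=\int_{1/K}^Kte^{-t}\,dt+O(\eps)=1+o(1).
\]
Also $\sum_q a_q^4\le\eps^4\sum_q q^{-2}\ln^4q=o(1)$, whence
\[
\E Y^4=3(\E Y^2)^2-2\sum_q a_q^4=3+o(1).
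\]
The odd moments vanish by symmetry. Thus $\E h(Y)=-15+12+o(1)\le-1$.
Khinchin's inequality $\E Y^{10}\ll(\E Y^2)^5$ shows that $\E h(Y)^2\le B$ for an
absolute constant $B>1$. With $\eta=1/B$ we get
\[
\E\bigl(1+\eta h(Y)\bigr)^2\le1-2\eta+\eta^2B=1-\eta.\qedhere
\]
\end{proof}

We now apply Theorem 3 to
\[
W=\prod_{j=1}^J\bigl(1+\eta h(Y_j)\bigr)^2+\sum_{j=1}^J\bigl(16U_j^2+R_j^2\bigr).
\]
By \eqref{R} and the inequality $\ln n\le\sqrt n$, each of $Y_j,U_j,R_j$ has
coefficients in $[0,1]$, and so has size at most $N_J^2$. Hence $W$ has size at
most $N_J^{O(J)}$. Since
\[
\ln N_J=2^{2J^2+J}\le e^{2J^2}\le(\ln x)^{2/9},
\]
both $N_J$ and the size of $W$ are at most $Z=\exp((\ln x)^{1/3})$.

Clearly $W\ge0$. Suppose that $f$ is positive up to $Z$. If $|U_j|>1/4$ or
$|R_j|>1$ for some $j$, then the sum in $W$ exceeds $1$. Otherwise Lemma 2 gives
$h(Y_j)\ge0$ for every $j$, and the product is at least $1$. In both cases
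$W(f)\ge1$.

Finally, the independence of the $Y_j$ and Lemmas 3 and 4 give
\[
\E W\ll(1-\eta)^J+J\,4^{-J}\ll\exp\bigl(-c\sqrt{\ln\ln x}\bigr)
\]
for some absolute $c>0$. The term $1/Z$ in Theorem 3 is smaller than this. This
proves Theorem 2 for large $x$, and for bounded $x$ it is trivial. \qed

\section{Conclusions}

It was suggested in \cite{Kal}, on numerical grounds, that
$|\mathcal L^+\cap[1,x]|=\pi(x)/(\ln\ln x)^{1-o(1)}$. Theorem 2 shows that this
is not the case. We have not tried to optimize our bound, and the question
whether $\mathcal L^+$ is infinite is untouched by it.

The reason a crude argument suffices is the length of the sums. The reduction in
\cite{Kal} prescribes all the values $\chi_p(q)$ at once, and so uses positivity
only up to $\frac12\ln x$. It then needs a bound $(\ln N)^{-c_0+o(1)}$ for the
probability that a random $f$ is positive up to $N$. For that probability our
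majorant gives only $O(\exp(-c\sqrt{\ln\ln N}))$. But a polynomial can be
averaged over the primes with $N$ as large as $\exp((\ln x)^{1/3})$, and this
more than makes up for the loss.

\end{document}
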